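\documentclass[prl,onecolumn,aps,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{abstract}
We establish how far a staggered potential $V$ can raise the N\'eel
temperature of the half-filled Hubbard model on the cubic lattice. For flux
$\pi$ per plaquette, we prove that the N\'eel temperature lies between two
constant multiples of the super-exchange $4t^2U/(U^2-V^2)$ until $U-V$ is of
the order of the hopping $t$, however large the repulsion $U$ is. The optimal
N\'eel temperature is thus of order $t$, and it exceeds that of the Hubbard
model by an unbounded factor of order $U/t$. The upper bound holds for every
flux, including zero. The ordered state has no net moment, yet its two spin
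densities of states differ for every $V>0$. For $V\gg t$ its low energy bands
are more than $20\%$ spin-polarized.
\end{abstract}

\title{Unbounded enhancement of the N\'eel temperature in a spin-polarized
ionic antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fermionic atoms in optical lattices realize the Hubbard model with adjustable
parameters, and its antiferromagnetic (AF) transition has now been observed in
three dimensions~\cite{Shao}. Staggered potentials~\cite{Messer} and
artificial magnetic fluxes~\cite{Flux} can also be imposed on optical
lattices. It is natural to ask how much these controls can do for magnetic
order, whose temperature scale $t^2/U$ collapses in the strongly correlated
regime.

Wang, Sensarma and Das Sarma~\cite{WSD} proposed to raise this scale with a
staggered, or ionic, potential $V$. Within dynamical mean field theory (DMFT)
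they found that the N\'eel temperature $T^N$ grows by about $40\%$ at
$U/t=16$, with an optimum near $V/U=0.6$. They also found a spin-polarized low
energy density of states (DOS). Their explanation of the growth uses second
order perturbation theory~\cite{Nagaosa}, which fails near $V=U$. It does not
fix the size of the largest gain, nor does it control the spin waves that DMFT
leaves out.

In this Letter, we show that the gain has no upper limit. On the cubic lattice
with flux $\pi$, the optimal $T^N$ stays of order $t$ as $U\to\infty$, so the
enhancement is proportional to $U/t$, and the optimal $V/U$ tends to one. No
choice of flux or of $V$ can improve on this scaling. We also derive the
ferromagnetic response of the ordered state, including an exact relation
between the spin asymmetry of the DOS and the staggered magnetization. No mean
field approximation is made. The flux is absent in Ref.~\cite{WSD}. It leaves
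the super-exchange unchanged, but our proof of spontaneous order needs it.

We work on a periodic cubic lattice of $N=L^3$ sites, with $L$ a multiple of
four, and with the Hamiltonian $H=H_0-K$, where
\beq
H_0=\sum_i H_i,\quad H_i=\frac U2q_i^2+\frac V2\epsilon_iq_i,\qquad
K=\sum_{l=\av{ij}}K_l,\quad
K_l=\sum_\sigma t_lc^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}
\label{H}
\eeq
Here $q_i=n_{i\up}+n_{i\dn}-1$, $|t_l|=t$, $U,V\ge0$, and $\epsilon_i=-1$
$(+1)$ on sublattice $A$ $(B)$. Averages are grand canonical at $T=1/\beta$;
Eq.~(\ref{H}) includes the chemical potential $U/2$ of half filling. By flux
$\pi$ we mean that $t_l=\pm t$ and that the signs multiply to $-1$ around
every plaquette and every straight loop winding around the system. We write
\beq
E_\pm=\frac{U\pm V}2,\qquad
J=\frac{t^2}{E_-}+\frac{t^2}{E_+}=\frac{4t^2U}{U^2-V^2},\qquad
\eta=\frac t{E_-}.
\eeq
Relative to a singly occupied site, a doublon on $A$ or a hole on $B$ costs
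$E_-$, and the other two charge excitations cost $E_+$. With
$\vec M=\sum_i\epsilon_i\vec S_i$, the order parameter $m\ge0$ and the N\'eel
temperature are defined by
\beq
m^2=\liminf_{L\to\infty}\av{\vec M^2}/N^2,\qquad
T^N=\sup\{T:m>0\}.
\eeq
The letter $C$ and the symbol $O(\cdot)$ denote bounds with constants
independent of $t,U,V,T$ and $L$.

Later work on the ionic model has mapped its AF and half-metallic phases with
DMFT~\cite{GKR,BGK} and the Gutzwiller approximation~\cite{CG}. Rigorous work
has concentrated on $V=0$. Ueltschi~\cite{Ueltschi} excluded a transition for
$T\gg t^2/U$. Miyao~\cite{Miyao} compared the Hubbard and Heisenberg models in
a fixed staggered field. Goto and Koma~\cite{GK} proved AF order for fermions
with flux-type hopping and an added exchange interaction. Mishra and
Senthilkumar~\cite{MS} recently proved order for the Hubbard model itself at
large $U/t$, in the ground state and, in four or more dimensions, at $T>0$.
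They use a positive path representation, which an ionic potential spoils. None
of these results gives order at $V\ne0$ in the model (\ref{H}).

We combine a cluster expansion with the reflection positivity of
Lieb~\cite{Lieb,MN} and the method of infrared bounds~\cite{FSS,DLS,KLS}. That
method normally needs a quartic bond term, also when it is applied to
fermions~\cite{SS,GK}. Equation~(\ref{H}) has none, and we shall instead
deform a pair of hops across a bond. All estimates have to be uniform in
$E_+/E_-$, which diverges at the optimum.

We begin with the N\'eel temperature. For every flux and all $U,V\ge0$,
\beq
T^N\le\frac{C\,t^2}{|U-V|+t}.
\label{upper}
\eeq
For flux $\pi$, there is a numerical constant $\kappa$ such that
\beq
m\ge\frac19\qquad\text{whenever}\quad U-V\ge\kappa t\quad\text{and}\quad
0<T\le\frac J{30}.
\label{lower}
\eeq
Since $2t^2/(U-V)\le J\le4t^2/(U-V)$, the two bounds match up to constants
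throughout $U-V\ge\kappa t$. Let $T^*=\sup_VT^N$. Taking $V=U-\kappa t$ and
$V=0$ in them gives, for flux $\pi$ and all $U\ge\kappa t$,
\beq
\frac t{15\kappa}\le T^*\le Ct,\qquad
\frac1C\,\frac Ut\le\frac{T^*}{T^N(V=0)}\le C\,\frac Ut .
\label{gain}
\eeq
Because (\ref{upper}) holds at zero flux, $T^*$ also exceeds the N\'eel
temperature of the ordinary Hubbard model at the same $U$ by a factor of at
least $U/(Ct)$. Moreover, (\ref{upper}) shows that every $V$ with
$T^N\ge T^*/2$ satisfies $|U-V|\le Ct$. Thus $T^N$ peaks in a window of width
$O(t)$ around the resonance $V=U$.

The upper bound reflects the fact that one bond can lower the energy only by
about $t^2/(|U-V|+t)$. For this argument, shift each $H_i$ so that its lowest
level is zero. If $U\ne V$, that level has a definite occupation and a gap
$|E_-|$, so $K_l$ has no matrix elements within the lowest level of
$H_i+H_j$. Let $R=10^5$, $k=2tR$ and $\Delta=|E_-|/6$. For real $|x|\le R$ we
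have $\|xK_l\|\le k$. Hence $(H_i+H_j)/6-xK_l$ is at least $-k$, and it is at
least $-k^2/(\Delta-k)$ if $\Delta>k$. Using the first bound for
$\Delta\le2k$ and the second otherwise,
\beq
\frac{H_i+H_j}6-xK_l\ge-\frac{3k^2}{\Delta+k}\ge-\delta,\qquad
\delta=\frac{144R^2t^2}{|U-V|+t}.
\label{bond}
\eeq
For a set $X$ of bonds and complex $|\zeta_l|\le R$, $|z|\le1$, define
\beq
Z_X(\zeta,z)=\frac{\Tr\,e^{-\beta(H_0-\sum_{l\in X}\zeta_lK_l)}e^{zM^z}}
{\Tr\,e^{-\beta H_0}e^{zM^z}}.
\eeq
Only the sites touched by $X$, at most $2|X|$ in number, contribute. Each
gives a factor of modulus at least $\cos\frac12$ in the denominator. The trace
norm of $e^Y$ is at most $\Tr e^{(Y+Y^\dagger)/2}$, and
$4e^{1/2}/\cos\frac12<8$. So (\ref{bond}) gives
$|Z_X|\le(64e^{\beta\delta})^{|X|}$.

Let $\rho(X)$ be the sum, at $\zeta_l=1$, of those terms of the Taylor series
of $Z_X$ that contain every $\zeta_l$ with $l\in X$. The full ratio of traces
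is $\sum_X\rho(X)$, and $\rho$ factorizes over the connected components of
$X$. For $\beta\delta\le1$, Cauchy's estimate gives
$|\rho(X)|\le[64e/(R-1)]^{|X|}$. A connected set of $n$ bonds can be traced by
a walk of $2n$ steps, so at most $36^n$ such sets touch a given site $i$.
Summing over them, $\sum_X|\rho(X)|e^{2|X|}<1$. This is the criterion of
Koteck\'y and Preiss~\cite{KP}, under which $\ln\sum_X\rho(X)$ is analytic and
bounded by $CN$ for $|z|\le1$. The second derivative at $z=0$ gives
$\av{(M^z)^2}\le CN$. Hence $m=0$ for $T\ge\delta$, which proves
(\ref{upper}).

The lower bound takes three steps. We derive an infrared bound for a retarded
fermion bilinear, identify this bilinear with the spin, and then apply a sum
rule. From now on the flux is $\pi$, $T\le J/30$, and $\eta$ is small.

Let $(e_p,e_h)$ be the energies for adding and removing a particle on a singly
occupied site. They equal $(E_-,E_+)$ on $A$ and $(E_+,E_-)$ on $B$. Put
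$u_0=1/t$, and let $k_i(u)$ equal $e^{-e_hu}$ for $0<u<u_0$, equal
$e^{-e_p|u|}$ for $-u_0<u<0$, and vanish otherwise. With $\sigma=\pm1$, the
bilinear is
\beq
o_i(\tau)=\frac{t^2}J\sum_\sigma\sigma\int du\,k_i(u)\,
c^\dagger_{i\sigma}(\tau+u/2)\,c_{i\sigma}(\tau-u/2).
\eeq
Here and below, averages of operators with imaginary time arguments are time
ordered. We claim that for any real numbers $\phi_l$ on the bonds,
\beq
\int_0^\beta d\tau\,\av{o_\phi(\tau)o_\phi(0)}\le\frac1J\sum_l\phi_l^2,
\qquad o_\phi=\sum_{l=\av{ij}}\phi_l\,(o_i+o_j).
\label{IR}
\eeq

To see this, expand about $H_0$. For $\omega=(2n+1)\pi/\beta$ introduce
Grassmann generators $\psi_{i\sigma\omega}$ and $\bar\psi_{i\sigma\omega}$.
Define a linear functional $\av\cdot_0$ on their polynomials by substituting
$\psi=\beta^{-1/2}\int_0^\beta e^{i\omega\tau}c(\tau)d\tau$ and
$\bar\psi=\beta^{-1/2}\int_0^\beta e^{-i\omega\tau}c^\dagger(\tau)d\tau$, and
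taking the time ordered average for $H_0$. This functional factorizes over
sites. It vanishes unless each site carries equally many $\psi$ and
$\bar\psi$. To keep the algebra finite, we multiply the hopping at frequency
$\omega$ by $r_\omega=\max(1-|n|/n_0,0)$. In time this is a convolution with
a Fej\'er kernel, up to a phase. That kernel has $L^1$ norm one and the atomic
correlators are bounded by one, so the Dyson series for $H$ is recovered by
dominated convergence as $n_0\to\infty$.

Consider one bond $l$, joining $i\in A$ to $j\in B$, and one pair
$(\sigma,\omega)$. Write $s=r_\omega t$, $\nu_i=\bar\psi_i\psi_i$ and
$b=r_\omega t_l(\bar\psi_i\psi_j+\bar\psi_j\psi_i)$. The hopping weight is
$e^b=1-s^2\nu_i\nu_j+b$. We deform its two-hop part by a complex parameter
$w$:
\beq
B(w)=\frac{1-s^2\nu_i\nu_j+s(w\nu_i+\bar w\nu_j)}{\sqrt{1+|w|^2}}+b
=\frac{\exp\big[s(w\nu_i+\bar w\nu_j)+\sqrt{1+|w|^2}\,b\big]}{\sqrt{1+|w|^2}}.
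\label{B}
\eeq
The second form follows from $\nu_i^2=\nu_ib=\nu_jb=0$ and
$b^2=-2s^2\nu_i\nu_j$. We choose $w=\sigma\phi_lg(\omega)$, where
$g(\omega)=\int k_A(u)e^{i\omega u}du$, and set
${\cal Z}(\phi)=\av{\prod_{l\sigma\omega}B(w)}_0$. Since $k_B(u)=k_A(-u)$,
the transform of $k_B$ is $\bar g$. Parseval's identity gives
\beq
\sum_\omega|g(\omega)|^2\le\beta\Big(\frac1{2E_-}+\frac1{2E_+}\Big)
=\frac{\beta J}{2t^2}.
\label{Parseval}
\eeq

Cut the system into mirror halves by two parallel planes that bisect bonds,
and let a prime denote the mirror image. A gauge transformation $c_i\to\pm c_i$
makes $t_l=t$ on the cut bonds and $t_{l'}=-t_l$ on the others. Indeed, this
pattern has sign $-1$ around the cut plaquettes and sign $(-1)^{L/2-1}=-1$
around the cut winding loops, as required. Let $\theta$ be the antilinear map
that reverses the order of products and acts by
$\theta\psi_i=-\bar\psi_{i'}$, $\theta\bar\psi_i=\psi_{i'}$. On a monomial
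with equally many $\psi$ and $\bar\psi$, the signs from the reversal cancel
the explicit ones. There $\theta$ is just the antiunitary particle-hole
reflection $c_{i\sigma}\to c^\dagger_{i'\sigma}$. This reverses both $q_i$ and
$\epsilon_i$, so it maps $H_i$ to $H_{i'}$ for every $V$. For polynomials
$F_1,F_2$ on the left half we therefore have
\beq
\av{F_1\,\theta F_2}_0=\av{F_1}_0\,\overline{\av{F_2}_0}.
\label{RP}
\eeq
Also $\theta\nu_i=-\nu_{i'}$, and so $\theta B_l(w)=B_{l'}(-w)$ for an uncut
bond.

For a cut bond with left end $i$, put
$v=(1,\,s\nu_i,\,\sqrt s\,\bar\psi_i,\,\sqrt s\,\psi_i)$. Equation~(\ref{B})
becomes
\beq
B(w)=\sum_{\mu,\mu'}v_\mu\,{\cal R}_{\mu\mu'}\,\theta v_{\mu'},\qquad
{\cal R}=\frac1{\sqrt{1+|w|^2}}
\begin{pmatrix}1&-\bar w\\ w&1\end{pmatrix}
\oplus\begin{pmatrix}1&0\\0&1\end{pmatrix},
\eeq
with $w$ and $\bar w$ interchanged if $i\in B$. The matrix ${\cal R}$ is
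unitary, which is the purpose of the deformation. Each nonzero term
$v_\mu\theta v_{\mu'}$ is even. The product over cut bonds and modes thus has
the form $\sum v_I{\cal R}_{II'}\theta v_{I'}$, where $v_I$ is an ordered
product and ${\cal R}_{II'}$ is a tensor product of unitaries. Writing the
uncut factors as $F_1\theta F_2$, we obtain from (\ref{RP})
\beq
{\cal Z}(\phi)=\sum_{I,I'}\av{F_1v_I}_0\,{\cal R}_{II'}\,
\overline{\av{F_2v_{I'}}_0},\qquad
|{\cal Z}(\phi)|^2\le{\cal Z}(\phi^{(1)})\,{\cal Z}(\phi^{(2)}).
\label{CS}
\eeq
The field $\phi^{(1)}$ equals $\phi$ on the left, vanishes on the cut, and is
minus its own mirror image on the right. The field $\phi^{(2)}$ is built in
the same way from the right half. Both factors on the right of the inequality
are sums of squares. Likewise $\av b\ge0$ in the interacting state at
$\phi=0$, because $b=s(\bar\psi_i\theta\bar\psi_i+\psi_i\theta\psi_i)$ for a
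cut through the bond.

Among the maximizers of $|{\cal Z}|$ on $|\phi_l|\le1$, choose one with the
most zero entries. If it had a nonzero entry, we could cut through that bond.
By (\ref{CS}) both reflected fields would be maximizers, and one would have
more zeros. Hence $|{\cal Z}(\phi)|\le{\cal Z}(0)$. Now expand the second form
of (\ref{B}) in $\phi$, and let $Y=\sum s(w\nu_i+\bar w\nu_j)$. Spin symmetry
gives $\av Y=0$, and the second order gives
\beq
{\rm Re}\,\av{Y^2}\le\sum_{l\sigma\omega}|w|^2(1-\av b)
\le\frac{\beta J}{t^2}\sum_l\phi_l^2 ,
\eeq
where we used (\ref{Parseval}). As $n_0\to\infty$, $Y$ becomes
$(J/t)\int_0^\beta o_\phi\,d\tau$. This proves (\ref{IR}).

The integral in (\ref{IR}) can be truncated, which will make our errors
uniform as $T\to0$. For $u_0\le\tau\le\beta-u_0$,
\begin{align}
\av{o_i(\tau)o_j(0)}&=\frac{\Tr\big[e^{-(\beta-\tau-u_0)H}{\cal O}_i\,
e^{-(\tau-u_0)H}{\cal O}_j\big]}{\Tr e^{-\beta H}},\nonumber\\
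{\cal O}_i&=\frac{t^2}J\sum_\sigma\sigma\int_0^{u_0}\!du\;e^{-(u_0-u)H/2}
\big[e^{-e_hu}c^\dagger_{i\sigma}e^{-uH}c_{i\sigma}
-e^{-e_pu}c_{i\sigma}e^{-uH}c^\dagger_{i\sigma}\big]e^{-(u_0-u)H/2}.
\label{pair}
\end{align}
The ${\cal O}_i$ are Hermitian, so the integrand of (\ref{IR}) is nonnegative
at these times. Therefore (\ref{IR}) remains true with the range
$|\tau|\le\tau_0$, where $\tau_0=15/J\le\beta/2$.

We next show that $o_i$ acts as a spin. For all $i,j$ and
$2u_0\le|\tau|\le\tau_0$,
\beq
\av{o_i(\tau)o_j(0)}=\av{S^z_i(\tau)S^z_j(0)}+O(\eta).
\label{ospin}
\eeq
By H\"older's inequality for traces, a time ordered average is bounded by the
product of the norms of its insertions. If an on-site operator $X$ obeys
$[H_0,X]=eX$ with $e\ge E_-$, then
\beq
e^{-uH}X=e^{-eu}Xe^{-uH}
+\int_0^udu'\,e^{-eu'}e^{-(u-u')H}[K,X]e^{-u'H}.
\label{move}
\eeq
For $\|X\|\le1$ the last term contributes $O(t/e)$, hence $O(\eta)$, to any
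such average. In the first term of ${\cal O}_i$, split
$c_\sigma=c_\sigma(1-n_{\bar\sigma})+c_\sigma n_{\bar\sigma}$. The second
piece removes a doublon and is preceded by a time at least $u_0$ without
insertions. By the adjoint of (\ref{move}) it contributes
$O(e^{-E_-u_0}+\eta)=O(\eta)$. The first piece raises $H_0$ by $e_h$. Moving
it next to $c^\dagger_\sigma$ with (\ref{move}) replaces the pair by
$e^{-e_hu}p_\sigma$, where $p_\sigma=n_\sigma(1-n_{\bar\sigma})$. Since
$\|[H,p_\sigma]\|\le Ct$, shifting $p_\sigma$ to the central time costs
$O(tu)$. In the same way, the second pair in (\ref{pair}) is replaced by
$e^{-e_pu}p_{\bar\sigma}$. The $u$ integral then gives
\beq
\frac{t^2}J\sum_\sigma\sigma\Big(\frac{p_\sigma}{2e_h}
-\frac{p_{\bar\sigma}}{2e_p}\Big)=S^z .
\eeq
The integrated errors are $O(\eta)$, because $t^2/(Je)\le1$ and $t/e\le\eta$
for $e=e_p,e_h$. Applying this to $o_i$ and then to $o_j$ proves
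(\ref{ospin}). For $|\tau|<2u_0$ both averages are $O(1)$, and
$u_0\le2\eta/J$. Their integrals over $|\tau|\le\tau_0$ thus differ by
$O(\eta/J)$, uniformly in $i$ and $j$.

The sum rule also requires two local quantities, which we obtain by a
Schrieffer-Wolff transformation~\cite{Nagaosa,CG} with a controlled remainder.
Let $D_l^\pm$ be the part of $K_l$ that turns two singly occupied sites into a
doublon-hole pair of energy $2E_\pm$. Let $K^p$ be the sum of all $D_l^\pm$
and their adjoints, and let $K^0=K-K^p$. The generator
$G=\sum_{l,\pm}(D_l^{\pm\dagger}-D_l^\pm)/(2E_\pm)$ satisfies $[G,H_0]=K^p$
and has bond terms of norm $O(\eta)$. The large energy $E_+$ therefore drops
out of all higher commutators, and
\beq
\tilde H=e^GHe^{-G}=H_0-K^0-\tfrac12[G,K^p]-[G,K^0]+\dots
\equiv H_0+J\sum_{\av{ij}}\big(\vec S_i\cdot\vec S_j-\tfrac14\big)+W .
\label{SW}
\eeq
Here we used
$D_l^{\pm\dagger}D_l^\pm=2t^2(\frac14-\vec S_i\cdot\vec S_j)$ on singly
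occupied sites. With $Q=\sum_iq_i^2$, the remainder obeys
\beq
\pm W\le CtQ+CJ\eta N .
\label{W}
\eeq

To verify (\ref{W}), note that $W$ has three kinds of terms. First, $K^0$ only
moves doublons and holes, so $\pm K_l^0\le2t(q_i^2+q_j^2)$. Second, each
remaining term $W_X$ of second order acts on a set $X$ of at most three sites
and has norm $O(J)$. It has no matrix elements between states in which all of
$X$ is singly occupied. Hence
$\pm W_X\le CJ[\eta+\eta^{-1}\sum_{i\in X}q_i^2]$, and $J/\eta\le2t$. Third,
the terms with $n\ge2$ commutators with $G$ act on at most $n+2$ sites. At
most $C^nn!$ bond sequences touch a given site, and the exponential series
supplies $1/n!$. The total norm per site is thus at most $t(C\eta)^n$, which
sums to $O(J\eta)$. The same reasoning gives (\ref{W}) for $[F,[W,F]]$ if
$F=\sum_if_iS_i^z$ with real $|f_i|\le1$, because $S_i^z$ commutes with every
$q_j$.

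We now use the Gibbs state of $\tilde H$, or equivalently the dressed spins
$\tilde S_i=e^{-G}S_i^ze^G=S_i^z+O(\eta)$ in the Gibbs state of $H$. The
variational principle, with a classical N\'eel trial state and an entropy of
at most $N\ln4$, gives
\beq
\av{\tilde H}\le N\big(-\tfrac32J+T\ln4+CJ\eta\big).
\eeq
Since $H_0\ge E_-Q$, Eq.~(\ref{W}) yields $\av Q\le CJN/E_-$, and so
$\av W=O(J\eta N)$. Let $c$ be the average of $-\av{\tilde S_i\tilde S_j}$
over bonds. It is the same in the three lattice directions, which are
equivalent up to a gauge transformation. The exchange energy is
$-3NJ(3c+\frac14)$, and therefore
\beq
c\ge\frac1{12}-\frac{\ln4}{270}-O(\eta)\ge0.078 .
\label{c}
\eeq

The last step adapts the sum rule of Kennedy, Lieb and Shastry~\cite{KLS}. Let
$\gamma_k=\frac13\sum_\mu\cos k_\mu$, and define
\beq
{\cal C}_k(\tau)=\frac1N\sum_{i,j}\epsilon_i\epsilon_j
\cos[k\cdot(r_i-r_j)]\av{\tilde S_i(\tau)\tilde S_j(0)},\qquad
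\chi_k=2\int_0^{\tau_0}{\cal C}_k(\tau)\,d\tau .
\eeq
Write $S_k={\cal C}_k(0)$ and $d_k=-2{\cal C}_k'(0^+)$. The latter is a double
commutator with $\tilde H$, so (\ref{SW}) and (\ref{W}) give
\beq
d_k=12Jc\,(1+\gamma_k)+O(J\eta).
\label{d}
\eeq
As ${\cal C}_k$ is a positive combination of exponentials, Jensen's inequality
gives ${\cal C}_k(\tau)\ge S_ke^{-\tau d_k/(2S_k)}$. Integrating, and using
$(1-e^{-y})^{-1}\le1+1/y$, we get
$S_k^2\le\chi_kd_k/4+\chi_kS_k/(2\tau_0)$. This implies a truncated form of
the Falk-Bruch inequality~\cite{FB,DLS},
\beq
S_k\le\frac{\chi_k}{2\tau_0}+\frac12\sqrt{\chi_kd_k}.
\label{FB}
\eeq

Let $\Gamma_k$ be $\chi_k$ with $o_i$ in place of $\tilde S_i$. In the
truncated form of (\ref{IR}), choose $\phi_{ij}=\epsilon_i(f_i-f_j)$, first
with $f_i=\cos k\cdot r_i$ and then with $f_i=\sin k\cdot r_i$. Then
$o_\phi=6(1-\gamma_k)\sum_i\epsilon_if_io_i$, and adding the two inequalities
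gives
\beq
\Gamma_k\le\frac1{6J(1-\gamma_k)},\qquad k\ne0 .
\eeq
In real space, $\chi$ and $\Gamma$ differ by $O(\eta/J)$ for every pair of
sites. A polynomial $p(\gamma_k)$ has finite range in real space, so
$N^{-1}\sum_kp(\gamma_k)(\chi_k-\Gamma_k)$ is at most $C_p\eta/J$ in modulus.
The same holds for the $k=0$ term alone. Any continuous $p\ge0$ can be
approximated uniformly from above by polynomials. Since $\chi_k\ge0$, and
$1/(1-\gamma_k)$ is integrable in three dimensions, it follows that
\beq
\limsup_{L\to\infty}\frac1N\sum_{k\ne0}p(\gamma_k)\chi_k
\le\frac1{6J}\Big[\int_k\frac{p(\gamma_k)}{1-\gamma_k}+o(1)\Big].
\label{weak}
\eeq
Here $\int_k$ is the Brillouin zone average, and $o(1)$ vanishes as $\eta\to0$
uniformly in the other parameters.

Take a sequence of $L$ along which $\av{\vec M^2}/N^2\to m^2$ and $c$
converges. With $\gamma_+=\max(\gamma_k,0)$,
\beq
c=\frac1N\sum_k\gamma_kS_k\le\frac{S_0}N+\frac1N\sum_{k\ne0}\gamma_+S_k,
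\qquad \frac{S_0}N\to\frac{m^2}3+O(\eta).
\eeq
Insert (\ref{FB}), and apply the Cauchy-Schwarz inequality to the sum of
square roots, with weight $\gamma_+(1-\gamma_k^2)^{1/2}$ for $\chi_k$ and
$\gamma_+(1-\gamma_k^2)^{-1/2}$ for $d_k$. Equations~(\ref{d}) and
(\ref{weak}) then give
\beq
c\le\frac{m^2}3+I\sqrt{\frac c2}+\frac{I'}{180}+o(1),\qquad
I=\int_k\gamma_+\sqrt{\frac{1+\gamma_k}{1-\gamma_k}},\quad
I'=\int_k\frac{\gamma_+}{1-\gamma_k}.
\eeq
The first integral is known to be $I=0.3499$ to four places~\cite{KLS,BU}. For
the second, Watson's integral $\int_k(1-\gamma_k)^{-1}=1.5164$ and
$\int_k|\gamma_k|\le6^{-1/2}$ give $I'\le0.517+0.205<3/4$. The function
$c-0.35\sqrt{c/2}$ increases in the range (\ref{c}), and it exceeds $0.00887$
at $c=0.078$. Hence $m^2\ge0.0141-o(1)$. This exceeds $1/81$ once $\eta$ is
below a numerical constant, which proves (\ref{lower}).

We turn to the ferromagnetic response, in the regime of (\ref{lower}). To
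select an ordered state, add $-hM^z$ to $H$, and let $L\to\infty$ and then
$h\to0^+$. Let $m_s$ be the limit of $\av{M^z}/N$. For bounded short range
interactions with $SU(2)$ symmetry, Koma and Tasaki~\cite{KT} proved that
$m_s^2$ is at least three times the zero field limit of $\av{(M^z)^2}/N^2$.
Thus $m_s\ge m\ge1/9$. The net moment is nevertheless exactly zero. The map
$c_{i\sigma}\to\epsilon_ic^\dagger_{i+\hat x,\sigma}$, followed by a gauge
transformation, preserves $H-hM^z$ and reverses both $\sum_iS_i^z$ and
$\sum_iq_i$.

Let $A_\sigma(E)$ be the site-averaged DOS in this limit, normalized to one,
with $E$ measured from the chemical potential. Choose a cutoff
$E_-<\Omega<E_+$, and put $r=\min(\Omega-E_-,E_+-\Omega)$. Then
\begin{align}
\int dE\,E^2\,[A_\dn(E)-A_\up(E)]&=2UVm_s,\label{moment}\\
\int_{-\Omega}^\Omega dE\,A_\sigma(E)&=\tfrac12+\sigma m_s+O(\eta+t/r).
\label{weight}
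\end{align}
By (\ref{moment}), the two spin spectra differ for every $V>0$. By
(\ref{weight}), the polarization of the low energy weight, meaning the
difference of the two spin weights divided by their sum, is
$2m_s+O(\eta+t/r)$. For $\Omega=U/2$ we have $r=V/2$. After enlarging $\kappa$
if necessary, the polarization therefore exceeds $1/5$ whenever $V$ and $U-V$
are both at least $\kappa t$. If also $V\ge U/2$, we may take $\Omega=U-V$,
for which $r=E_-$. At $V=U-\kappa t$, the polarized weight thus lies at
energies of order $t$ and survives up to temperatures of order $t$, for
arbitrarily large $U$.

Both relations follow from the equation of motion, as in the moment analysis
of Harris and Lange~\cite{HL}. The local DOS is the spectral measure of
$c^\dagger_{i\sigma}$ for ${\cal L}=[H-hM^z,\,\cdot\,]$, which is self-adjoint
in the inner product $(X,Y)=\av{\{X^\dagger,Y\}}$. We omit terms that vanish
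with $h$. Then
\beq
{\cal L}c^\dagger_{i\sigma}=\big[\tfrac12V\epsilon_i
+U(n_{i\bar\sigma}-\tfrac12)\big]c^\dagger_{i\sigma}
-\sum_jt_{ij}c^\dagger_{j\sigma}.
\eeq
The second moment is the squared norm of this operator,
$\frac14(U^2+V^2)+6t^2+UV\epsilon_i\av{n_{i\bar\sigma}-\frac12}$. Subtracting
the two spins and averaging over sites gives (\ref{moment}). The limits may be
taken inside the integral because the fourth moments are bounded.

For (\ref{weight}), split $c^\dagger_{i\sigma}$ into
$c^\dagger_{i\sigma}n_{i\bar\sigma}$ and
$c^\dagger_{i\sigma}(1-n_{i\bar\sigma})$. These are eigenoperators of
$[H_0,\cdot\,]$ with eigenvalues $e_p$ and $-e_h$. For either piece $X$, with
eigenvalue $e$, we have $\|({\cal L}-e)X\|\le Ct$. The spectral projection on
$|E|\le\Omega$ therefore keeps the piece with $|e|=E_-$ and removes the other,
up to $O(t/r)$ in norm. The surviving piece adds a particle on $A$ or removes
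one from $B$. Its squared norm is
$\frac12+\sigma\epsilon_i\av{S_i^z}-\frac12\epsilon_i\av{q_i}$. Finally,
$q_i^2$ is a sum of two operators $XX^\dagger$ with $X$ as in (\ref{move}).
Setting $u=\beta$ there gives $\av{q_i^2}=O(e^{-\beta E_-}+\eta)=O(\eta)$,
which completes the derivation. Both low energy bands favor the majority spin
of sublattice $B$. This confirms the mechanism proposed in Ref.~\cite{WSD} for
the integrated weight, though not for the DOS at exactly $E=0$.

At zero flux we obtain a weaker form of order. Under the conditions on $U$,
$V$ and $T$ in (\ref{lower}), and for $0<h\le J$,
\beq
\liminf_{L\to\infty}\av{M^z}/N\ge\tfrac19-CJ\eta/h .
\label{zero}
\eeq
Indeed, (\ref{SW}) and (\ref{W}) hold for either flux, and $e^GM^ze^{-G}$
differs from $M^z$ by $O(\eta N)$. The transformed Hamiltonian in the field
thus lies between two flux-independent operators that differ by
$2CtQ+2CJ\eta N$. The variational estimate above gives $\av Q\le CJN/E_-$ in
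the Gibbs state of the lower one. By Bogoliubov's inequality, the free
energies per site $f_0(h)$ and $f_\pi(h)$ agree within $O(J\eta)$. Concavity
gives $\av{M^z}/N\ge[f_0(0)-f_0(h)]/h$ at zero flux and
$f_\pi(0)-f_\pi(h)\ge hm_s$, and (\ref{zero}) follows. A field much weaker
than $J$ therefore suffices to produce a staggered moment of order one.
Equations~(\ref{moment}) and (\ref{weight}), whose derivations did not use the
flux, then apply with this moment in place of $m_s$, up to terms that vanish
with $h$.

To conclude, an ionic potential raises the N\'eel temperature of the
$\pi$-flux Hubbard model from order $t^2/U$ to order $t$. The gain grows in
proportion to $U/t$, the optimum lies at $V=U+O(t)$, and no flux allows a
better scaling. The ordered state has zero net moment and spin-polarized low
energy bands. These results are asymptotic: our constants are far from
optimal, and they do not replace numerical estimates at $U/t=16$. Spontaneous
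order at zero flux and $V\neq0$ also remains to be proved. There we have shown
the upper bound (\ref{upper}) and order in a weak field, Eq.~(\ref{zero}).

\end{document}
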